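\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Moduli spaces of holomorphic triples]{Components and singularities of moduli spaces of holomorphic triples on algebraic curves}
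\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic triple on a curve of genus $g\ge2$ is a homomorphism between two vector bundles. Stability of triples involves a real parameter $\alpha$, and the moduli spaces of stable triples are known to be smooth and irreducible when $\alpha\ge2g-2$. We treat all values of $\alpha$, for all ranks and degrees and on every curve. We list the irreducible components and their dimensions, prove that the moduli spaces are connected, locate their singular points, and give necessary and sufficient numerical conditions for them to be irreducible, Cohen--Macaulay or smooth. In particular they are irreducible and normal for $\alpha\ge g-1$, and both bounds $g-1$ and $2g-2$ are sharp. As an application, we find the components of the locus of pairs of stable bundles which admit a non-zero homomorphism.
\end{abstract}
\maketitle

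\section{Introduction}\label{s:intro}

Fix a smooth connected projective curve $C$ of genus $g\ge2$ over $\CC$. A \emph{holomorphic triple} of type $(n_1,n_2,d_1,d_2)$ on $C$ is a triple $T=(E_1,E_2,\phi)$ in which $E_i$ is a vector bundle of rank $n_i\ge1$ and degree $d_i$, and $\phi:E_2\to E_1$ is a homomorphism. These objects arose in \cite{GP,BG} from the coupled vortex equations. Their stability condition contains a real parameter $\alpha$, and the moduli spaces at $\alpha=2g-2$ govern the connected components of the spaces of representations of $\pi_1(C)$ in $U(p,q)$ \cite{BGG1}.

The general theory of these moduli spaces was developed by Bradlow, Garc\'{\i}a-Prada and Gothen \cite{BGG2}. It rests on a vanishing theorem which needs $\alpha\ge2g-2$, and it leaves open whether the moduli spaces are irreducible, connected or smooth for smaller $\alpha$. In this paper we answer these questions for all values of $\alpha$. We first recall the definitions and the known results.

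\begin{definition}\label{d:stable}
A \emph{subtriple} of $T$ is a pair of subsheaves $F_i\subseteq E_i$ with $\phi(F_2)\subseteq F_1$. The \emph{$\alpha$-slope} of a non-zero subtriple is
$$
\mu_\alpha(F_1,F_2)=\frac{\deg F_1+\deg F_2+\alpha\rk F_2}{\rk F_1+\rk F_2}.
$$
The triple $T$ is \emph{$\alpha$-stable} (resp.\ \emph{$\alpha$-semistable}) if every non-zero proper subtriple has $\alpha$-slope less than (resp.\ at most) $\mu_\alpha(T)$. For a fixed type, $N_\alpha$ denotes the projective moduli scheme of $\alpha$-semistable triples and $N^s_\alpha$ the open subscheme of $\alpha$-stable ones \cite{BG,Sc}.
\end{definition}

The dual triple $(E_2^*,E_1^*,\phi^*)$ is $\alpha$-(semi)stable if and only if $T$ is. We may therefore assume, and do so throughout, that
$$n_1\ge n_2.$$
Write $\mu_i=d_i/n_i$ and
$$
\alpha_m=\mu_1-\mu_2,\qquad \alpha_M=\frac{2n_1}{n_1-n_2}(\mu_1-\mu_2),
$$
with $\alpha_M=\infty$ if $n_1=n_2$. We call $\alpha$ \emph{allowable} if $\mu_1\ge\mu_2$ and $\alpha_m<\alpha<\alpha_M$. The expected dimension of $N^s_\alpha$ is
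$$
\beta=(g-1)(n_1^2+n_2^2-n_1n_2)+n_2d_1-n_1d_2+1.
$$

\begin{proposition}[{\cite[Theorem A]{BGG2}}]\label{p:known}
If $\alpha$ is allowable and $\alpha\ge2g-2$, then $N^s_\alpha$ is non-empty, smooth and irreducible of dimension $\beta$.
\end{proposition}

For $\alpha>2g-2$, irreducibility was extended to the semistable locus, and to chains of any length, in \cite{BGGH}. When $n_2=1$ the map $\phi$ is always injective, there are no obstructions, and one is essentially dealing with stable pairs, as in \cite{Th}. In rank $(2,2)$, Hodge polynomials were computed in \cite{MOV} in cases where the moduli space is smooth and compact. We know of no description of the components or the singularities of $N^s_\alpha$ when $n_2\ge2$ and $\alpha<2g-2$.

Our answers are expressed in terms of the numbers
\begin{equation}\label{e:tau}
\tau_1=\mu_\alpha(T),\qquad \tau_2=\tau_1-\alpha,\qquad s=\frac{n_1n_2}{n_1+n_2}(\alpha-\alpha_m),
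\end{equation}
the finite set
$$
\Lambda_\alpha=\{(r,e)\in\ZZ^2\mid 0<r<n_2,\ \ r\tau_2+s<e<r\tau_1-s\},
$$
and the integers
\begin{equation}\label{e:c}
c(r,e)=(n_1-r)(n_2-r)\left(\frac{d_1-e}{n_1-r}-\frac{d_2-e}{n_2-r}-(g-1)\right).
\end{equation}
Let $U_\alpha\subseteq N^s_\alpha$ be the open set on which $\phi$ is injective as a map of sheaves. For $0<r<n_2$, let $S_\alpha(r,e)\subseteq N^s_\alpha$ be the set on which the sheaf $\phi(E_2)$ has rank $r$ and degree $e$.

\medskip
\noindent{\bf Theorem A [Theorem \ref{t:components}]}
{\it The space $N^s_\alpha$ is non-empty if and only if $\alpha$ is allowable. In this case $S_\alpha(r,e)$ is non-empty if and only if $(r,e)\in\Lambda_\alpha$, and the irreducible components of $N^s_\alpha$ are
\begin{itemize}
\item[(a)] the closure of $U_\alpha$, which has dimension $\beta$;
\item[(b)] for each $(r,e)\in\Lambda_\alpha$ with $c(r,e)\le0$, the closure of $S_\alpha(r,e)$, which has dimension $\beta-c(r,e)$.
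\end{itemize}
These components are distinct and generically smooth.}
\medskip

The first sentence of Theorem A can also be deduced from the solution of Lange's conjecture by Russo and Teixidor i Bigas \cite{RT}; the main point is the list of components. The next result describes how they fit together.

\medskip
\noindent{\bf Theorem B [Theorem \ref{t:connected} and Corollaries \ref{c:normal} and \ref{c:g-1}]}
{\it Suppose that $\alpha$ is allowable. Then every component of $N^s_\alpha$ meets the closure of $U_\alpha$, and both $N^s_\alpha$ and $N_\alpha$ are connected. Moreover
\begin{itemize}
\item[(a)] $N^s_\alpha$ is irreducible $\Leftrightarrow$ it is normal $\Leftrightarrow$ $c>0$ on $\Lambda_\alpha$;
\item[(b)] $N^s_\alpha$ is Cohen--Macaulay $\Leftrightarrow$ it is a local complete intersection $\Leftrightarrow$ $c\ge0$ on $\Lambda_\alpha$.
\end{itemize}
All these conditions hold if $\alpha\ge g-1$.}
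\medskip

Smoothness is controlled by an interval of length $2g-2-\alpha$.

\medskip
\noindent{\bf Theorem C [Proposition \ref{p:sing} and Theorem \ref{t:smooth}]}
{\it Suppose that $\alpha$ is allowable.
\begin{itemize}
\item[(a)] A point of $N^s_\alpha$ is singular if and only if both $\Hom(\ker\phi,\coker\phi)$ and $\Ext^1(\ker\phi,\coker\phi)$ are non-zero.
\item[(b)] $N^s_\alpha$ has a singular point if and only if there are $(r,e)\in\Lambda_\alpha$ and integers $m$, $\gamma$ with
$$
0<m\le n_2-r,\qquad \tau_1<\frac{\gamma}{m}<\tau_2+2g-2.
$$
\end{itemize}}
\medskip

For every $\alpha$ with $0<\alpha<g-1$ there is a type for which $N^s_\alpha$ is reducible, and for every $\alpha$ with $0<\alpha<2g-2$ there is one for which it is singular (Corollary \ref{c:sharp}). On any given curve, the number of components is unbounded (Corollary \ref{c:many}).

Our last result concerns twisted Brill--Noether theory, for which we refer to \cite{HHN}. Let $M_i$ be the moduli space of stable bundles of rank $n_i$ and degree $d_i$, and put
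$$
B=\{(E_1,E_2)\in M_1\times M_2\mid\Hom(E_2,E_1)\ne0\}.
$$
If $\mu_1-\mu_2>g-1$, then $B=M_1\times M_2$ by Riemann--Roch. If $\mu_1\le\mu_2$, then $B$ is empty or a diagonal.

\medskip
\noindent{\bf Theorem D [Theorem \ref{t:bn}]}
{\it Suppose that $0<\mu_1-\mu_2\le g-1$. Then $B$ has exactly one irreducible component which dominates $M_2$, and this has dimension $\beta$. The other components are indexed by the pairs $(r,e)$ with $0<r<n_2$, $\mu_2<e/r<\mu_1$ and $c(r,e)\le0$, and have dimension $\beta-c(r,e)$.}
\medskip

The paper is organised as follows. In section \ref{s:image} we divide the moduli space according to the image of $\phi$ and compute dimensions and tangent spaces; decompositions of this kind were used for motivic calculations in \cite{GHS}. The problem is then to decide which of the pieces contain stable triples, and to find stable triples whose kernel and cokernel are in special position. Section \ref{s:flags} supplies semistable bundles with prescribed filtrations. In section \ref{s:glue} we prove the Gluing Lemma, which derives the stability of a triple from separate conditions on $E_1$ and $E_2$. We check these conditions at two extreme values of a parameter and conclude by convexity. This device, together with the use of the injective locus as a distinguished component, is applied to coherent systems in \cite[section 3]{BGMMN}. Section \ref{s:comp} deals with components and connectedness, section \ref{s:sing} with singularities, and section \ref{s:bn} with the locus $B$. Examples with $n_1=n_2$ are given in section \ref{s:equal}.

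We write $\omega$ for the canonical bundle of $C$. A property holds for the \emph{general} point of an irreducible stack if it holds on a non-empty open substack.

\section{Triples with given image}\label{s:image}

By a \emph{class} we mean a pair of integers $v=(m,\gamma)$ with $m>0$, or with $m=0$ and $\gamma\ge0$. The class of a coherent sheaf $F$ is $(\rk F,\deg F)$. We put
$$
\chi(v,v')=m\gamma'-m'\gamma-mm'(g-1).
$$
For sheaves $F$, $F'$ of these classes this is $\dim\Hom(F,F')-\dim\Ext^1(F,F')$, and we also write it as $\chi(F,F')$.

Let $\Coh(v)$ be the stack of sheaves of class $v$. Let $\Fl(v_1,\dots,v_l)$ be the stack of filtered sheaves $0=F_0\subseteq F_1\subseteq\dots\subseteq F_l$ with $F_i/F_{i-1}$ of class $v_i$. The following facts are standard; see \cite{Ho} and \cite[section 3]{GHS}.

\begin{proposition}\label{p:stacks}
{\rm(i)} $\Coh(v)$ is smooth and irreducible of dimension $-\chi(v,v)$. If $v$ has positive rank, its general point is a stable bundle.

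{\rm(ii)} The morphism $\Fl(v_1,\dots,v_l)\to\prod\Coh(v_i)$ is smooth and surjective, with irreducible fibres of dimension $-\sum_{i<j}\chi(v_j,v_i)$. In particular $\Fl(v_1,\dots,v_l)$ is irreducible.
\end{proposition}

We also need Hirschowitz's theorem.

\begin{proposition}[{\cite{Hi}, \cite[Theorem 1.2]{RT}}]\label{p:hirsch}
For a general pair of bundles $(F,F')$ of given positive ranks and given degrees, at least one of $\Hom(F,F')$ and $\Ext^1(F,F')$ is zero.
\end{proposition}

\begin{remark}\label{r:general}
We use Proposition \ref{p:stacks} in three ways.

(i) If $F_1\subseteq F_2\subseteq F_3$ is general, then so are $F_1\subseteq F_2$, $F_2/F_1\subseteq F_3/F_1$ and the graded pieces. Indeed the forgetful maps are surjective, as one sees by taking direct sums.

(ii) Suppose that the general filtration has a certain property. Since smooth maps are open, the general point of $\prod\Coh(v_i)$ is the sequence of graded pieces of a filtration with that property.

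(iii) For $e\le f$, the inclusions $I\subseteq J$ of bundles of classes $(r,e)$ and $(r,f)$ form an open substack of $\Fl((r,e),(0,f-e))$. Every bundle of the first class occurs as an $I$, and every bundle of the second occurs as a $J$. So, for a general inclusion, each of $I$ and $J$ is general.
\end{remark}

For a real number $\tau$, write $\deg_\tau F=\deg F-\tau\rk F$. From (\ref{e:tau}) we get
\begin{equation}\label{e:s}
\deg_{\tau_2}E_2=s,\qquad \deg_{\tau_1}E_1=-s.
\end{equation}
A triple is $\alpha$-stable (resp.\ $\alpha$-semistable) precisely when
$$
\theta(F_1,F_2):=\deg_{\tau_1}F_1+\deg_{\tau_2}F_2
$$
is negative (resp.\ non-positive) on all non-zero proper subtriples. For any triple we write
$$
K=\ker\phi,\qquad I=\phi(E_2),\qquad R=\coker\phi.
$$
The sheaves $K$ and $I$ are locally free, but $R$ may have torsion. If $I$ has class $(r,e)$, then
\begin{equation}\label{e:KR}
\deg_{\tau_2}K=r\tau_2+s-e,\qquad \deg_{\tau_1}R=r\tau_1-s-e,
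\end{equation}
and $c(r,e)=\chi(K,R)$. We put $c(n_2,d_2)=0$, so that the last formula also covers injective $\phi$. Let $\overline\Lambda_\alpha$ be defined like $\Lambda_\alpha$, but with weak inequalities for $e$.

\begin{lemma}\label{l:nec}
{\rm(i)} If $T$ is $\alpha$-stable, then $\alpha$ is allowable, and either $\phi$ is injective or the class of $I$ lies in $\Lambda_\alpha$.

{\rm(ii)} If $T$ is $\alpha$-semistable and $\alpha>\alpha_m$, then either $\phi$ is injective or the class of $I$ lies in $\overline\Lambda_\alpha$.
\end{lemma}

\begin{proof}
Since $\theta(E_1,0)=-s$, we have $s>0$ in both cases. If $\phi=0$, then $(0,E_2)$ is a subtriple with $\theta=s$, which is impossible. So $r>0$. If $r<n_2$, then $(0,K)$ and $(I,E_2)$ are non-zero proper subtriples, on which $\theta$ takes the values $\deg_{\tau_2}K$ and $-\deg_{\tau_1}R$. The assertions about $I$ now follow from (\ref{e:KR}).

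It remains to show that $\alpha$ is allowable in (i). We know that $\alpha>\alpha_m$. Note that
\begin{equation}\label{e:allow}
2s<n_2\alpha\iff(n_1-n_2)\alpha<2n_1\alpha_m.
\end{equation}
If $r<n_2$, then $0<2s<r\alpha<n_2\alpha$. If $r=n_2<n_1$, then $\theta(I,E_2)=2s-n_2\alpha<0$. In either case the right-hand inequality of (\ref{e:allow}) holds. Together with $\alpha>\alpha_m$, it gives $\alpha_m>0$ and $\alpha<\alpha_M$. Finally, if $r=n_2=n_1$, then $d_1\ge d_2$.
\end{proof}

Let $\cT$ be the stack of all triples of the given type. Stable triples have only scalar endomorphisms, so the $\alpha$-stable locus of $\cT$ is a $\CC^*$-gerbe over $N^s_\alpha$. For $0<r\le n_2$, let $\cS(r,e)$ be the stack of pairs of exact sequences
$$
0\lra K\lra E_2\lra I\lra0,\qquad 0\lra I\lra E_1\lra R\lra0,
$$
where $E_i$ is a bundle of class $(n_i,d_i)$ and $I$ has class $(r,e)$. The natural map $\cS(r,e)\to\cT$ is injective on isomorphism classes and preserves automorphism groups.

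\begin{lemma}\label{l:strata}
If $\cS(r,e)$ is non-empty, it is irreducible of dimension $\beta-1-c(r,e)$, and at its general point $(K,I,R)$ is general. Consequently $U_\alpha$ and $S_\alpha(r,e)$, when non-empty, are irreducible constructible sets of dimensions $\beta$ and $\beta-c(r,e)$.
\end{lemma}

\begin{proof}
Let $v_K$, $v_I$, $v_R$ be the three classes. Then $\cS(r,e)$ is open in
$$\Fl(v_K,v_I)\times_{\Coh(v_I)}\Fl(v_I,v_R).$$
By Proposition \ref{p:stacks}, this fibre product is smooth over $\Coh(v_K)\times\Coh(v_I)\times\Coh(v_R)$ with non-empty irreducible fibres. It is therefore irreducible, of dimension
$$
-\chi(K,K)-\chi(I,I)-\chi(R,R)-\chi(I,K)-\chi(R,I).
$$
On the other hand
$$
\beta-1=-\chi(E_1,E_1)-\chi(E_2,E_2)+\chi(E_2,E_1).
$$
On expanding the right-hand side, we obtain the previous expression plus $\chi(K,R)$.
\end{proof}

\begin{lemma}\label{l:def}
{\rm(i)} Every component of $\cT$ has dimension at least $\beta-1$, and every component of $N^s_\alpha$ has dimension at least $\beta$. If $\dim N^s_\alpha=\beta$, then $N^s_\alpha$ is a local complete intersection.

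{\rm(ii)} The Zariski tangent space to $N^s_\alpha$ at $T$ has dimension
$$
\beta+\dim\Ext^1(K,R)=\beta-c(r,e)+\dim\Hom(K,R).
$$
\end{lemma}

\begin{proof}
(i) Locally on the smooth stack of pairs $(E_1,E_2)$, the cohomology of $E_2^*\otimes E_1$ is computed by a map of vector bundles $A^0\to A^1$, with $\rk A^0-\rk A^1=\chi(E_2,E_1)$. Then $\cT$ is the zero locus of a section of $A^1$ on the total space of $A^0$. This gives all the assertions.

(ii) By \cite[Theorem 3.8]{BGG2}, the tangent space is $\HH^1$ of the complex
$$
(E_1^*\otimes E_1)\oplus(E_2^*\otimes E_2)\stackrel{\delta}{\lra}E_2^*\otimes E_1,\qquad\delta(\xi_1,\xi_2)=\phi\xi_2-\xi_1\phi.
$$
This complex has Euler characteristic $1-\beta$, and $\HH^0=\CC$. Hence $\dim\HH^1=\beta+\dim\HH^2$. As $C$ is a curve, $\HH^2=H^1(\coker\delta)$. The natural surjection $E_2^*\otimes E_1\to K^*\otimes R$ factors through $\coker\delta$. By linear algebra, the induced surjection $\coker\delta\to K^*\otimes R$ is an isomorphism wherever $R$ is locally free. Its kernel is thus a torsion sheaf, and $\HH^2\cong H^1(K^*\otimes R)=\Ext^1(K,R)$.
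\end{proof}

\begin{proposition}\label{p:sing}
The scheme $N^s_\alpha$ is smooth at $T$ if and only if $\Hom(K,R)=0$ or $\Ext^1(K,R)=0$. This holds on $U_\alpha$ and at the general point of every non-empty $S_\alpha(r,e)$. If $T\in S_\alpha(r,e)$ and $\Hom(K,R)=0$, then the component through $T$ is the closure of $S_\alpha(r,e)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:def}. If $\Ext^1(K,R)=0$, which is the case on $U_\alpha$, the tangent space has dimension $\beta$, and $T$ is a smooth point. If $T\in S_\alpha(r,e)$ and $\Hom(K,R)=0$, the tangent space has the same dimension as $S_\alpha(r,e)$. So $T$ is again a smooth point, and the last assertion holds. By Lemma \ref{l:strata} and Proposition \ref{p:hirsch}, one of the two groups vanishes at the general point of $S_\alpha(r,e)$.

Conversely, let $T\in S_\alpha(r,e)$ be a smooth point. A smooth irreducible neighbourhood of $T$ contains a general point $T'$ of $S_\alpha(r,e)$, and the tangent spaces at $T$ and $T'$ have equal dimension. By Lemma \ref{l:def}(ii), each of the two groups has the same dimension for $T$ as for $T'$. So one of them vanishes.
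\end{proof}

\section{Filtrations of semistable bundles}\label{s:flags}

In this section we show that semistability places only the obvious restrictions on the classes in a filtration. The extension used in the next proof is classical; see \cite{Ra}.

\begin{lemma}\label{l:full}
For any $n>0$ and any $d$, there is a semistable bundle $V$ of class $(n,d)$ with subbundles $0=V_0\subset V_1\subset\dots\subset V_n=V$ such that $V_m$ has class $(m,\lfloor md/n\rfloor)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If $h=\gcd(n,d)>1$, take the direct sum of $h$ copies of a solution for $(n/h,d/h)$ and concatenate the filtrations.

Now let $n\ge2$ be prime to $d$. Write $(n,d)=(n',d')+(n'',d'')$ with $0<n'<n$ and $n'd-nd'=1$, and let $V'$, $V''$ be solutions for these two classes. Since $\chi(V'',V')=-1-n'n''(g-1)<0$, there is a non-split extension
$$
0\lra V'\lra V\lra V''\lra0.
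$$
Put $\eta(F)=n\deg F-d\rk F$, so that $\eta(V')=-1$ and $\eta(V'')=1$. As $\eta$ is integer-valued and $V'$, $V''$ are semistable, we have $\eta\le-1$ on non-zero subsheaves of $V'$ and $\eta\le0$ on proper subsheaves of $V''$. A subsheaf of $V$ with $\eta>0$ would therefore meet $V'$ trivially and map onto $V''$, splitting the extension. Hence $V$ is semistable.

Concatenate the filtrations of $V'$ and $V''$. For $0\le m\le n'$ and $0\le j\le n''$ we have
$$
\frac{md}{n}-\frac{md'}{n'}=\frac{m}{nn'},\qquad
\frac{(n'+j)d}{n}-\Big(d'+\frac{jd''}{n''}\Big)=\frac{n''-j}{nn''}.
$$
These differences lie in $[0,1/n')$ and $[0,1/n'')$ respectively. So $\lfloor md/n\rfloor=\lfloor md'/n'\rfloor$ and $\lfloor(n'+j)d/n\rfloor=d'+\lfloor jd''/n''\rfloor$, as required.
\end{proof}

\begin{proposition}\label{p:flags}
Let $v_1,\dots,v_l$ be classes, with $v_1$ of positive rank, and write $v_1+\dots+v_i=(m_i,\gamma_i)$. Suppose that $\gamma_i/m_i\le\gamma_l/m_l$ for all $i$. Then, at the general point of $\Fl(v_1,\dots,v_l)$, the sheaf $F_l$ is a semistable bundle.
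\end{proposition}

\begin{proof}
The stack is irreducible and the condition is open, so one example is enough. Take $V$ of class $(m_l,\gamma_l)$ as in Lemma \ref{l:full}; then $\gamma_i\le\deg V_{m_i}$. We choose $F_i$ inductively with $F_{i-1}\subseteq F_i\subseteq V_{m_i}$. The sheaf $V_{m_i}/F_{i-1}$ has the rank of $v_i$ and at least its degree. By repeatedly passing to a subsheaf of colength one, we reach a subsheaf of class $v_i$. Let $F_i$ be its inverse image in $V_{m_i}$. At the last step $F_l=V$.
\end{proof}

\section{The Gluing Lemma}\label{s:glue}

Let $J$ be the saturation of $I$ in $E_1$. A triple with $\phi\ne0$ is determined by the two surjections $E_2\to I$ and $E_1^*\to J^*$, together with the inclusion $I\subseteq J$. We now introduce a condition on a single surjection.

\begin{definition}\label{d:bal}
Let $\pi:E\to I$ be a surjection of bundles with $\rk I=r>0$. For a real number $\tau$ and a subsheaf $F\subseteq E$, put
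$$
b_\tau(F)=\deg_\tau F-\frac{\rk\pi(F)}{r}\deg_\tau E.
$$
We call $\pi$ \emph{$\tau$-semibalanced} if $b_\tau(F)\le0$ for all $F$, and \emph{$\tau$-balanced} if in addition equality holds only for $F=0$ and $F=E$.
\end{definition}

For the identity map of $E$ we have $b_\tau(F)=\deg F-\mu(E)\rk F$. Thus the identity map of a stable bundle is $\tau$-balanced for every $\tau$.

\begin{lemma}[{\bf Gluing Lemma}]\label{l:glue}
Suppose that $\alpha>\alpha_m$. Let $E_i$ be bundles of class $(n_i,d_i)$ and let $I\subseteq J$ be bundles of the same rank $r>0$. If $\pi_2:E_2\to I$ is $\tau_2$-balanced and $\pi_1:E_1^*\to J^*$ is $(-\tau_1)$-balanced, then the composite
$$
\phi:E_2\stackrel{\pi_2}{\lra}I\lra J\stackrel{\pi_1^*}{\lra}E_1
$$
defines an $\alpha$-stable triple. If both surjections are semibalanced, the triple is $\alpha$-semistable.
\end{lemma}

\begin{proof}
Let $(F_1,F_2)$ be a subtriple. If $F_1$ is not saturated, then saturating it gives a subtriple with a strictly larger value of $\theta$. So we may assume that $F_1$ is a subbundle. Its annihilator $F_1^\perp\subseteq E_1^*$ satisfies
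$$
\deg_{-\tau_1}F_1^\perp=s+\deg_{\tau_1}F_1,\qquad \rk\pi_1(F_1^\perp)=r-\rk(F_1\cap J).
$$
By (\ref{e:s}), $\deg_{\tau_2}E_2=\deg_{-\tau_1}E_1^*=s$. It follows that
$$
\theta(F_1,F_2)=b_{\tau_2}(F_2)+b_{-\tau_1}(F_1^\perp)-\frac sr\big(\rk(F_1\cap J)-\rk\phi(F_2)\big).
$$
Since $s>0$ and $\phi(F_2)\subseteq F_1\cap J$, none of the three summands is positive. This proves semistability. In the balanced case, $\theta(F_1,F_2)=0$ forces each $F_i$ to be $0$ or $E_i$, and also $\rk(F_1\cap J)=\rk\phi(F_2)$. The only possibilities are $(0,0)$ and $(E_1,E_2)$.
\end{proof}

The next proposition produces balanced surjections whose kernel contains a subsheaf of prescribed class. The kernel is allowed to be unstable, which will be needed in section \ref{s:sing}.

\begin{proposition}\label{p:bal}
Let $P\subseteq K\subseteq E$ be a general point of $\Fl(v_1,v_2,v_3)$, where $v_3$ has positive rank, and let $\tau<\mu(E)$. Suppose that each of $P$ and $K$ is either zero or of positive rank and slope less than $\tau$. Then $E$ is a bundle, $I=E/K$ is a stable bundle, and $\pi:E\to I$ is $\tau$-balanced. If the slopes are only assumed to be at most $\tau$, the same holds with ``semibalanced'' in place of ``balanced''.
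\end{proposition}

\begin{proof}
By Remark \ref{r:general}(i), $I$ is a stable bundle. This settles the case $K=0$, so suppose that $K\ne0$. By Proposition \ref{p:flags}, $E$ is a semistable bundle, that is,
\begin{equation}\label{e:top}
b_{\mu(E)}(F)\le0\quad\text{for all }F\subseteq E.
\end{equation}
Let $\sigma$ be the largest slope of a non-zero member of $\{P,K\}$, so that $\sigma\le\tau<\mu(E)$. We claim that
\begin{equation}\label{e:bottom}
b_\sigma(F)\le0,\quad\text{with equality only if }\pi(F)=0\text{ or }\pi(F)=I.
\end{equation}

Let us first deduce the proposition from this claim. The function $t\mapsto b_t(F)$ is affine, so (\ref{e:top}) and (\ref{e:bottom}) give $b_\tau(F)\le0$. If $\sigma<\tau$ and $b_\tau(F)=0$, then $b_t(F)=0$ for all $t$. By (\ref{e:bottom}), $b_t(F)$ is either $\deg_tF$ or $-\deg_t(E/F)$. So $F$ or $E/F$ has rank and degree zero, and hence vanishes.

\smallskip
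\noindent\emph{Case 1: $P=0$ or $\mu(P)\le\mu(K)$.} Here $\sigma=\mu(K)$, and $K$ is semistable by Proposition \ref{p:flags} and Remark \ref{r:general}(i). So $\deg_\sigma(F\cap K)\le0$ and $\deg_\sigma E=\deg_\sigma I$. Therefore
$$
b_\sigma(F)\le\deg\pi(F)-\mu(I)\rk\pi(F),
$$
and (\ref{e:bottom}) follows from the stability of $I$. This proves the proposition in Case 1.

\smallskip
\noindent\emph{Case 2: $P\ne0$ and $\mu(P)>\mu(K)$.} Here $\sigma=\mu(P)$, the sheaf $K/P$ has positive rank, and
$$
\mu(K/P)<\sigma<\mu(E/P).
$$
By Case 1, applied to the general filtration $0\subseteq K/P\subseteq E/P$, the surjection $E/P\to I$ is $\sigma$-balanced. Let $\overline F$ be the image of $F$ in $E/P$. Since $P$ is stable of slope $\sigma$, we have $\deg_\sigma(F\cap P)\le0$ and $\deg_\sigma E=\deg_\sigma(E/P)$. Hence $b_\sigma(F)\le b_\sigma(\overline F)\le0$. Equality throughout forces $\overline F$ to be $0$ or $E/P$. This gives (\ref{e:bottom}).
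\end{proof}

\section{Irreducible components and connectedness}\label{s:comp}

We can now show that the necessary conditions of Lemma \ref{l:nec} are sufficient.

\begin{proposition}\label{p:exist}
Suppose that $\alpha$ is allowable.
\begin{itemize}
\item[(i)] $U_\alpha$ is non-empty.
\item[(ii)] For every $(r,e)\in\Lambda_\alpha$, there is a triple in $S_\alpha(r,e)$ for which $R$ is locally free and there exists an injective map of sheaves $\psi:K\to R$.
\item[(iii)] For every $(r,e)\in\overline\Lambda_\alpha$, there is an $\alpha$-semistable triple, with image of class $(r,e)$, which has the same two properties.
\end{itemize}
\end{proposition}

\begin{proof}
Since $s>0$, we have $\tau_2<\mu_2$ and $-\tau_1<-\mu_1$. So the hypothesis $\tau<\mu(E)$ of Proposition \ref{p:bal} holds for both $E_2$ and $E_1^*$.

(i) If $n_1=n_2$, choose an inclusion $E_2\subseteq E_1$ of stable bundles, using Remark \ref{r:general}(iii), and apply the Gluing Lemma to the two identity maps.

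If $n_1>n_2$, a bundle $R$ of class $(n_1-n_2,d_1-d_2)$ has $\deg_{\tau_1}R=n_2\alpha-2s$, which is positive by (\ref{e:allow}). Thus $\mu(R^*)<-\tau_1$. Proposition \ref{p:bal}, with $P=0$, gives a $(-\tau_1)$-balanced surjection $E_1^*\to E_2^*$ with $E_2$ stable. Glue this to the identity map of $E_2$.

(ii) Consider bundles $K$, $I$, $R$ of classes $(n_2-r,d_2-e)$, $(r,e)$, $(n_1-r,d_1-e)$. We have $r\alpha\ge2s>0$, so $\tau_2<\tau_1$. By (\ref{e:KR}),
\begin{equation}\label{e:slopes}
\mu(K)<\tau_2<\tau_1<\mu(R).
\end{equation}
By Proposition \ref{p:bal} and Remark \ref{r:general}(ii), for general $(K,I)$ there is a $\tau_2$-balanced surjection $E_2\to I$ with kernel $K$.

Suppose that $n_1=n_2$. In the same way, for general $(R,I)$ there is a $(-\tau_1)$-balanced surjection $E_1^*\to I^*$ with kernel $R^*$. Now $K$ and $R$ have equal rank and $\deg K<\deg R$. By Remark \ref{r:general}(iii), both surjections exist for a general choice of $I$ and of an inclusion $K\subset R$.

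Suppose that $n_1>n_2$, and let $W$ be a bundle of class $(n_1-n_2,d_1-d_2)$. This is the class of $R$ minus that of $K$, so $\mu(W)>\mu(R)$ by (\ref{e:slopes}). By Proposition \ref{p:bal} and Remark \ref{r:general}(ii), for general $(W,K,I)$ there is a filtration
$$
W^*\subset R^*\subset E_1^*
$$
with graded pieces $W^*$, $K^*$, $I^*$, such that $E_1^*\to I^*$ is $(-\tau_1)$-balanced. Dualising $R^*\to K^*$ gives an inclusion $K\subset R$.

In both cases the Gluing Lemma, with $J=I$, gives the required triple.

(iii) The outer inequalities in (\ref{e:slopes}) are now weak, and the same construction gives semibalanced surjections.
\end{proof}

\begin{theorem}\label{t:components}
The space $N^s_\alpha$ is non-empty if and only if $\alpha$ is allowable. In this case it is the disjoint union of the non-empty irreducible sets $U_\alpha$ and $S_\alpha(r,e)$, $(r,e)\in\Lambda_\alpha$. Its irreducible components are $\overline{U_\alpha}$, of dimension $\beta$, and those $\overline{S_\alpha(r,e)}$ for which $c(r,e)\le0$, of dimension $\beta-c(r,e)$. They are distinct and generically smooth.
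\end{theorem}

\begin{proof}
The first two assertions and the dimensions follow from Lemmas \ref{l:nec} and \ref{l:strata} and Proposition \ref{p:exist}. Every component is therefore the closure of one of these finitely many sets. Their closures are distinct, since the sets are constructible and disjoint.

The set $U_\alpha$ is open and smooth, so its closure is a generically smooth component. If $c(r,e)>0$, then $\dim S_\alpha(r,e)<\beta$, and its closure is not a component by Lemma \ref{l:def}(i). If $c(r,e)\le0$, then $\Hom(K,R)=0$ at the general point of $S_\alpha(r,e)$ by Proposition \ref{p:hirsch}. Its closure is then a generically smooth component by Proposition \ref{p:sing}.
\end{proof}

\begin{remark}
All the $U_\alpha$ come from open substacks of the irreducible stack $\cS(n_2,d_2)$, so the birational type of $\overline{U_\alpha}$ does not depend on $\alpha$. The inequalities defining $\Lambda_\alpha$ can be rewritten as
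\begin{equation}\label{e:shrink}
r\mu_2+s\Big(1-\frac r{n_2}\Big)<e<r\mu_1-s\Big(1-\frac r{n_1}\Big).
\end{equation}
Hence $\Lambda_\alpha$ shrinks as $\alpha$ increases. Components can disappear when $\alpha$ increases through a critical value, but new ones never appear.
\end{remark}

To connect the components we use the map $\psi$ of Proposition \ref{p:exist}.

\begin{lemma}\label{l:family}
Let $T$ be a triple for which $R$ is locally free, and let $\psi:K\to R$ be injective. Then there is a family of triples $T_t$, parametrised by the affine line, such that $T_0=T$ and $\phi_t$ is injective for all $t\ne0$.
\end{lemma}

\begin{proof}
Cover $C$ by two affine open sets, and on each of them choose splittings $E_2=K\oplus I$ and $E_1=I\oplus R$. On the overlap, the transition maps have the form $(k,i)\mapsto(k+ai,i)$ and $(i,q)\mapsto(i+bq,q)$, with $a:I\to K$ and $b:R\to I$. Define automorphisms over the overlap by
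\begin{align*}
u(k,i)&=(k+ai,\,i),& w_t(k,i)&=(k,\,i+tb\psi k),\\
u'_t(i,q)&=(i,\,q+t\psi ai),& w'(i,q)&=(i+bq,\,q).
\end{align*}
Let $E_{2,t}$ and $E_{1,t}$ be the bundles with transition maps $uw_t$ and $u'_tw'$. On both open sets put
$$
\phi_t(k,i)=(i,\,t\psi k).
$$
Then $\phi_tu=u'_t\phi_t$ and $\phi_tw_t=w'\phi_t$, so $\phi_t$ is a global homomorphism $E_{2,t}\to E_{1,t}$. It is injective for $t\ne0$, and for $t=0$ we recover $T$.
\end{proof}

\begin{theorem}\label{t:connected}
Suppose that $\alpha$ is allowable. Then every irreducible component of $N^s_\alpha$ meets $\overline{U_\alpha}$. Both $N^s_\alpha$ and $N_\alpha$ are connected.
\end{theorem}

\begin{proof}
Stability is an open condition. So Proposition \ref{p:exist}(ii) and Lemma \ref{l:family} show that $S_\alpha(r,e)$ contains a point of $\overline{U_\alpha}$ for each $(r,e)\in\Lambda_\alpha$. The assertions about $N^s_\alpha$ follow from Theorem \ref{t:components}.

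By Lemma \ref{l:nec}(ii), $N_\alpha$ is covered by the images of the semistable loci of $\cS(n_2,d_2)$ and of the $\cS(r,e)$ with $(r,e)\in\overline\Lambda_\alpha$. These images are irreducible. By Proposition \ref{p:exist}(iii) and Lemma \ref{l:family}, each of them meets the closure of the first.
\end{proof}

\section{Singularities}\label{s:sing}

In this section $\alpha$ is assumed to be allowable. We begin with two consequences of Theorems \ref{t:components} and \ref{t:connected}.

\begin{corollary}\label{c:normal}
{\rm(i)} The following are equivalent: $N^s_\alpha$ is Cohen--Macaulay; it is a local complete intersection; $c\ge0$ on $\Lambda_\alpha$. When they hold, $N^s_\alpha$ is reduced.

{\rm(ii)} The following are equivalent: $N^s_\alpha$ is irreducible; it is normal; $c>0$ on $\Lambda_\alpha$.
\end{corollary}

\begin{proof}
(i) If $c\ge0$ on $\Lambda_\alpha$, then $\dim N^s_\alpha=\beta$. By Lemma \ref{l:def}(i), $N^s_\alpha$ is a local complete intersection, hence Cohen--Macaulay. Being generically smooth, it is then reduced. Conversely, a connected Cohen--Macaulay scheme of finite type is equidimensional, which excludes $c(r,e)<0$.

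(ii) The first and third conditions are equivalent by Theorem \ref{t:components}. Suppose that they hold. Each $S_\alpha(r,e)$ then has positive codimension, and its general point is a smooth point of $N^s_\alpha$ by Proposition \ref{p:sing}. The singular locus thus has codimension at least $2$, and $N^s_\alpha$ is normal by (i) and Serre's criterion. Conversely, a connected normal scheme of finite type is irreducible.
\end{proof}

\begin{corollary}\label{c:g-1}
If $\alpha\ge g-1$, then $N^s_\alpha$ is an irreducible normal local complete intersection of dimension $\beta$. If $\alpha>g-1$, then $N_\alpha$ is also irreducible.
\end{corollary}

\begin{proof}
By (\ref{e:KR}), we have $\mu(R)-\mu(K)>\alpha$ on $\Lambda_\alpha$ and $\mu(R)-\mu(K)\ge\alpha$ on $\overline\Lambda_\alpha$. The first statement follows from (\ref{e:c}) and Corollary \ref{c:normal}. If $\alpha>g-1$, then $c>0$ on $\overline\Lambda_\alpha$. By Lemmas \ref{l:nec}(ii), \ref{l:strata} and \ref{l:def}(i), the injective triples are then dense in the semistable locus of $\cT$, which is therefore irreducible.
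\end{proof}

\begin{remark}
When $c$ takes a negative value on $\Lambda_\alpha$, our arguments show only that $N^s_\alpha$ is generically reduced. We do not know whether it can have embedded components.
\end{remark}

\begin{theorem}\label{t:smooth}
The scheme $N^s_\alpha$ has a singular point if and only if there are $(r,e)\in\Lambda_\alpha$ and integers $m$, $\gamma$ such that
\begin{equation}\label{e:window}
0<m\le n_2-r,\qquad\tau_1<\frac\gamma m<\tau_2+2g-2.
\end{equation}
\end{theorem}

\begin{proof}
Let $T$ be a singular point. By Proposition \ref{p:sing}, $T$ lies in some $S_\alpha(r,e)$ and $\Ext^1(K,R)\ne0$. By Serre duality there is a non-zero map $R\to K\otimes\omega$. Its image is a bundle $G$, of class $(m,\gamma)$ say, with $0<m\le n_2-r$. Let $F_1$ be the kernel of $E_1\to G$. Then $(F_1,E_2)$ and $(0,G\otimes\omega^{-1})$ are non-zero proper subtriples, so
$$
-\deg_{\tau_1}G<0,\qquad\deg_{\tau_2}(G\otimes\omega^{-1})<0.
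$$
This is (\ref{e:window}).

Conversely, suppose that (\ref{e:window}) holds. Keeping $r$ fixed, we now let $e$ and $f$ denote the least and the greatest integer in the open interval $(r\tau_2+s,\,r\tau_1-s)$. We shall construct filtrations
$$
G\otimes\omega^{-1}\subseteq K\subset E_2,\qquad G^*\subseteq Q^*\subset E_1^*,
$$
with $E_2/K=I$ and $E_1^*/Q^*=J^*$, where $G$, $I$, $J$ have classes $(m,\gamma)$, $(r,e)$, $(r,f)$.

We first check the numerical conditions. The degree $d_2-e$ of $K$ is the greatest integer less than $\tau_2\rk K$. Similarly the degree $f-d_1$ of $Q^*$ is the greatest integer less than $-\tau_1\rk Q$. By (\ref{e:window}), $G\otimes\omega^{-1}$ has slope less than $\tau_2$, $G^*$ has slope less than $-\tau_1$, and $m\le\rk K\le\rk Q$. In particular $\deg(G\otimes\omega^{-1})\le\deg K$ if $m=\rk K$, and $\deg G^*\le\deg Q^*$ if $m=\rk Q$. So the ranks and degrees of the middle graded pieces are classes, and Proposition \ref{p:bal} applies to both filtrations.

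By Remark \ref{r:general}(ii), for general $(G,I)$ there is a filtration of the first kind with $E_2\to I$ a $\tau_2$-balanced surjection. For general $(G,J)$ there is one of the second kind with $E_1^*\to J^*$ a $(-\tau_1)$-balanced surjection. By Remark \ref{r:general}(iii), both exist for a general choice of $G$ and of an inclusion $I\subseteq J$.

The Gluing Lemma now gives an $\alpha$-stable triple $T$ with kernel $K$, whose cokernel $R$ maps onto $Q$. The composite
$$
R\lra Q\lra G\lra K\otimes\omega
$$
has generic rank $m>0$. So $\Ext^1(K,R)\ne0$, and the tangent space at $T$ has dimension greater than $\beta$ by Lemma \ref{l:def}(ii). But $N^s_\alpha$ is connected and has a component of dimension $\beta$. It is therefore not smooth.
\end{proof}

\section{Small values of $\alpha$ and Brill--Noether loci}\label{s:bn}

Here we need bundles which are stable and not merely semistable. We use the theorem of Russo and Teixidor i Bigas \cite{RT} in the following form: \emph{if $v_1$ and $v_2$ have positive rank and $v_1$ has the smaller slope, then $F_2$ is stable at the general point of $\Fl(v_1,v_2)$}.

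\begin{theorem}\label{t:bn}
Suppose that $0<\mu_1-\mu_2\le g-1$. Then the irreducible components of $B$ are
\begin{itemize}
\item[(i)] one component which dominates $M_2$, of dimension $\beta$;
\item[(ii)] one component of dimension $\beta-c(r,e)$, not dominating $M_2$, for each $(r,e)$ with $0<r<n_2$, $\mu_2<e/r<\mu_1$ and $c(r,e)\le0$.
\end{itemize}
At the general point of each component, $\Hom(E_2,E_1)$ is one-dimensional. Its generator is injective in case {\rm(i)}, and has image of class $(r,e)$ in case {\rm(ii)}.
\end{theorem}

\begin{proof}
Choose an allowable $\alpha$ with $s<1/n_1$. By (\ref{e:shrink}), $\Lambda_\alpha$ consists of the pairs with $0<r<n_2$ and $\mu_2<e/r<\mu_1$.

Every triple with $E_1$, $E_2$ stable and $\phi\ne0$ is $\alpha$-stable. Indeed
$$
\theta(F_1,F_2)=\deg_{\mu_1}F_1+\deg_{\mu_2}F_2+s\Big(\frac{\rk F_2}{n_2}-\frac{\rk F_1}{n_1}\Big),
$$
which is at most $s-1/n_1$ unless each $F_i$ is $0$ or $E_i$. The only non-zero proper subtriple of the latter form is $(E_1,0)$, and it has $\theta=-s$.

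Let $N^\circ\subseteq N^s_\alpha$ be the open set of these triples, and let $p:N^\circ\to M_1\times M_2$ be the forgetful map. Its image is $B$ and its fibres are the spaces $\PP\Hom(E_2,E_1)$. It is proper, because \'etale locally on $M_1\times M_2$ the scheme $N^\circ$ is closed in $\PP(A^0)$, in the notation of Lemma \ref{l:def}. By the theorem quoted above and Remark \ref{r:general}(iii), $N^\circ$ meets every component $Z$ of $N^s_\alpha$. So $B$ is the union of the irreducible closed sets $B_Z=p(Z\cap N^\circ)$.

Let $Z=\overline{S_\alpha(r,e)}$ with $c(r,e)\le0$, and let $T$ be a general point of $Z$. Then $(K,I,R)$ is general, and
$$
\mu(K)<\mu(I)<\mu(R)\le\mu(K)+g-1.
$$
By Proposition \ref{p:hirsch}, the groups $\Hom(K,I)$, $\Hom(K,R)$ and $\Hom(I,R)$ all vanish. Any map $E_2\to E_1$ therefore kills $K$ and takes values in $I$. As $I$ is stable, the map is a multiple of $\phi$. So the fibre of $p$ through $T$ is a single point, and this point lies on no other component. It follows that $\dim B_Z=\beta-c(r,e)$ and that $B_Z$ is contained in no other $B_{Z'}$. Moreover $B_Z$ does not dominate $M_2$: by Proposition \ref{p:stacks}, the stack of filtrations $K\subset E_2$ has dimension $n_2^2(g-1)+\chi(K,I)$, and $\chi(K,I)<0$.

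Finally let $Z=\overline{U_\alpha}$. By Lemma \ref{l:strata}, $B_Z$ dominates $M_2$. So it lies in none of the other sets, and is a component of $B$. Now $B$ is locally the locus where $A^0\to A^1$ fails to be injective, and $\chi(E_2,E_1)\le0$. Each of its components thus has dimension at least
$$
\dim M_1+\dim M_2-\big(1-\chi(E_2,E_1)\big)=\beta.
$$
Since $\dim Z=\beta$, we get $\dim B_Z=\beta$. The fibre of $p$ over a general point of $B_Z$ is a projective space contained in $Z$, so it is a single point.
\end{proof}

\section{The case $n_1=n_2$: examples}\label{s:equal}

When $n_1=n_2=n$, formula (\ref{e:c}) becomes
\begin{equation}\label{e:equal}
c(r,e)=(n-r)\big(d_1-d_2-(n-r)(g-1)\big).
\end{equation}
Reducible moduli spaces occur already for $n=2$.

\begin{corollary}
Let $n_1=n_2=2$, $d_1\ge d_2$ and $\alpha>\alpha_m$. If $d_1-d_2\ge g$, then $N^s_\alpha$ is irreducible. Otherwise its components are $\overline{U_\alpha}$, of dimension $4g-3+2(d_1-d_2)$, and one component of dimension $5g-4+d_1-d_2$ for each integer $e$ with
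$$
d_2+(\alpha-\alpha_m)<2e<d_1-(\alpha-\alpha_m).
$$
\end{corollary}

\begin{proof}
Here $r=1$ and $s=\alpha-\alpha_m$. Apply Theorem \ref{t:components}, using (\ref{e:shrink}) and (\ref{e:equal}).
\end{proof}

Next we show that the bounds in Corollary \ref{c:g-1} and Proposition \ref{p:known} cannot be lowered.

\begin{corollary}\label{c:sharp}
Let $n\ge3$ be odd, let $D$ be a positive integer, and consider the type
$$
\Big(n,\ n,\ \frac{(n+1)D}2,\ \frac{(n-1)D}2\Big).
$$
Suppose that $D/n<\alpha<D$.
\begin{itemize}
\item[(i)] If $D=g-1$, then $N^s_\alpha$ is reducible.
\item[(ii)] If $D=2g-2$, then $N^s_\alpha$ is singular.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\alpha_m=D/n$, $\tau_1=(D+\alpha)/2$ and $\tau_2=(D-\alpha)/2$. For $(r,e)=(n-1,d_2)$, the classes of $K$ and $R$ are $(1,0)$ and $(1,D)$. Since $0<\tau_2$ and $\tau_1<D$, this pair lies in $\Lambda_\alpha$ by (\ref{e:KR}). In (i) we have $c(r,e)=0$, and Theorem \ref{t:components} applies. In (ii), condition (\ref{e:window}) holds with $m=1$ and $\gamma=2g-2$.
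\end{proof}

\begin{corollary}\label{c:many}
For the type $(2D,2D,D,0)$, with $D\ge1$, and for $\alpha$ slightly greater than $1/2$, the space $N^s_\alpha$ has more than $\lfloor(D-1)^2/4\rfloor$ irreducible components.
\end{corollary}

\begin{proof}
By (\ref{e:shrink}) and (\ref{e:equal}), every pair with $0<2e<r\le D$ lies in $\Lambda_\alpha$ and has $c(r,e)\le0$. There are $\lfloor(D-1)^2/4\rfloor$ such pairs, and $\overline{U_\alpha}$ is a further component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} S.~B.~Bradlow and O.~Garc\'{\i}a-Prada, \emph{Stable triples, equivariant bundles and dimensional reduction}, Math. Ann. \textbf{304} (1996), 225--252.

\bibitem{BGG1} S.~B.~Bradlow, O.~Garc\'{\i}a-Prada and P.~B.~Gothen, \emph{Surface group representations and $U(p,q)$-Higgs bundles}, J. Differential Geom. \textbf{64} (2003), 111--170.

\bibitem{BGG2} S.~B.~Bradlow, O.~Garc\'{\i}a-Prada and P.~B.~Gothen, \emph{Moduli spaces of holomorphic triples over compact Riemann surfaces}, Math. Ann. \textbf{328} (2004), 299--351.

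\bibitem{BGGH} S.~B.~Bradlow, O.~Garc\'{\i}a-Prada, P.~B.~Gothen and J.~Heinloth, \emph{Irreducibility of moduli of semi-stable chains and applications to $U(p,q)$-Higgs bundles}, in: Geometry and Physics, Vol.~II, Oxford Univ. Press, 2018.

\bibitem{BGMMN} S.~B.~Bradlow, O.~Garc\'{\i}a-Prada, V.~Mercat, V.~Mu\~noz and P.~E.~Newstead, \emph{On the geometry of moduli spaces of coherent systems on algebraic curves}, Internat. J. Math. \textbf{18} (2007), 411--453.

\bibitem{GP} O.~Garc\'{\i}a-Prada, \emph{Dimensional reduction of stable bundles, vortices and stable pairs}, Internat. J. Math. \textbf{5} (1994), 1--52.

\bibitem{GHS} O.~Garc\'{\i}a-Prada, J.~Heinloth and A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. \textbf{16} (2014), 2617--2668.

\bibitem{Hi} A.~Hirschowitz, \emph{Probl\`emes de Brill--Noether en rang sup\'erieur}, Pr\'epublications Math\'ematiques no.~91, Nice, 1986.

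\bibitem{HHN} G.~H.~Hitching, M.~Hoff and P.~E.~Newstead, \emph{Nonemptiness and smoothness of twisted Brill--Noether loci}, Ann. Mat. Pura Appl. \textbf{200} (2021), 685--709.

\bibitem{Ho} N.~Hoffmann, \emph{Moduli stacks of vector bundles on curves and the King--Schofield rationality proof}, in: Cohomological and Geometric Approaches to Rationality Problems, Progr. Math. \textbf{282}, Birkh\"auser, 2010.

\bibitem{MOV} V.~Mu\~noz, D.~Ortega and M.-J.~V\'azquez-Gallo, \emph{Hodge polynomials of the moduli spaces of triples of rank $(2,2)$}, Q. J. Math. \textbf{60} (2009), 235--272.

\bibitem{Ra} S.~Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. \textbf{200} (1973), 69--84.

\bibitem{RT} B.~Russo and M.~Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem{Sc} A.~Schmitt, \emph{A universal construction for moduli spaces of decorated vector bundles over curves}, Transform. Groups \textbf{9} (2004), 167--209.

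\bibitem{Th} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. \textbf{117} (1994), 317--353.

\end{thebibliography}
\end{document}
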